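\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\alg}{\mathcal M}
\newcommand{\hyp}{\mathcal R}
\newcommand{\qa}{\mathit{qa}}
\newcommand{\qc}{\mathit{qc}}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\tm}{\mathsf M}
\newcommand{\anti}{\mathrel{\#}}
\newcommand{\problem}[2]{\begin{quote}\textsc{Input:} #1\\ \textsc{Question:} #2\end{quote}}

\begin{document}

\title{On the Complexity of Membership\\ in a Fixed Set of Quantum Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how hard it is to recognize quantum correlations when the numbers of questions and answers are fixed. Fu, Miller and Slofstra proved this problem undecidable for the approximate set $C_\qa$ and for the commuting-operator set $C_\qc$. They conjectured that it is $\Pi^0_2$-complete for $C_\qa$.

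We prove their conjecture. It holds already for synchronous correlations with rational entries and two answers per question, even if the input is known to lie in $C_\qc$. More generally, we determine all sections of the pair $C_\qa\subseteq C_\qc$ by rational affine subspaces. They are exactly the nested pairs of compact convex sets in which the outer set is effectively closed and the inner set is effectively closed relative to the halting problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The past decade has shown that the correlations allowed by quantum mechanics have no simple description. The set produced by finite-dimensional systems is not closed~\cite{slofstra}, and its closure is smaller than the set produced by commuting operators~\cite{mipre}. Membership in the last two sets is undecidable~\cite{fms}.

This paper asks how undecidable membership is when the experiment is fixed and only the observed probabilities vary. The data form a table $P(a,b\mid i,j)$, the probability that two separated parties answer $a$ and $b$ to questions $i$ and $j$. Such a table can be read as a system of equations. For example, take three questions and answers in $\{0,1\}$, and let each answer have probability $\frac12$, with
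\[
  P(1,1\mid i,i)=\tfrac12, \qquad P(1,1\mid i,j)=\tfrac18\quad(i\ne j).
\]
Realizing this table amounts to finding projections $e_1,e_2,e_3$ and a trace $\tau$ with $\tau(e_ie_j)=P(1,1\mid i,j)$. The entries force
\begin{equation}\label{eq:example}
  e_1+e_2+e_3=\tfrac32 .
\end{equation}
This equation has no solution in commuting projections, but three lines in the plane at equal angles solve it. So the answer depends on which models are admitted. We consider two classes:
\begin{itemize}
\item[I.] Limits of finite-dimensional models, which give the set $C_\qa$.
\item[II.] All commuting-operator models, which give the set $C_\qc$.
\end{itemize}
Membership lies in $\Pi^0_2$ for I and in $\Pi^0_1$ for II. For a sufficiently large fixed experiment, Fu, Miller and Slofstra~\cite{fms} proved both problems $\Pi^0_1$-hard on tables with real algebraic entries. This settles II. For I it leaves a gap, and they conjectured that the problem is $\Pi^0_2$-complete~\cite[Section~1]{fms}.

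\paragraph{Equations and their models.}
Our approach has a parallel in the work of Endrullis, Hendriks and Bakhshi on equality of streams~\cite{ehb}. They express a quantified formula by finitely many equations. The existential witnesses are left as unspecified streams, which a model has to supply. The equations run a Turing machine that visits these witnesses and checks them one by one. The complexity of the resulting problem then depends on the class of models.

We work with an unspecified stream of \emph{projections} $u_0,u_1,\ldots$. Finitely many equations run a counter machine that imposes infinitely many constraints on the stream. Two difficulties are new. First, the projections do not commute, and the models must have a finite trace. Second, a table prescribes \emph{all} products $\tau(e_ie_j)$, including those that depend on the unknown witnesses.

\paragraph{Contribution.}
Table~\ref{tab:results} compares our results with the earlier ones.

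\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & \cite{fms}, algebraic entries & this paper, rational entries\\ \hline
$C_\qc$ & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
$C_\qa$ & $\Pi^0_1$-hard, in $\Pi^0_2$ & $\Pi^0_2$-complete
\end{tabular}
\caption{Membership for a sufficiently large fixed experiment.}
\label{tab:results}
\end{table}

\noindent\textbf{(A)} We prove the conjecture, see Theorem~\ref{thm:qa}. Two answers per question and rational entries suffice. The problem remains $\Pi^0_2$-complete on synchronous tables that belong to $C_\qc$. Rational entries also suffice for the lower bound on $C_\qc$, see Theorem~\ref{thm:qc}.

\smallskip
\noindent\textbf{(B)} Both results follow from a classification of the rational affine sections of the pair $C_\qa\subseteq C_\qc$, see Theorem~\ref{thm:sections}. Apart from compactness and convexity, the only restrictions on such a pair of sections are the evident computability bounds.

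\smallskip
\noindent\textbf{(C)} The proof has two general parts, one for each difficulty above. Theorem~\ref{thm:finite} replaces a recursively enumerable system of constraints on projections by a finite one, for I and II simultaneously. Theorem~\ref{thm:hide} turns a finite system into a family of tables that reveals only prescribed traces.

\paragraph{Outline.}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:specs} introduces specifications of projections, and Section~\ref{sec:machines} uses them to run counter machines. Section~\ref{sec:levels} collects the facts we need from computability theory. The results on membership are proved in Section~\ref{sec:membership}.

\section{Related Work}\label{sec:related}

Tsirelson asked whether the sets of quantum correlations can be described by polynomial or analytic inequalities~\cite[Problem~2.10]{tsirelson}. Undecidability of membership was first obtained with the size of the experiment as part of the input~\cite{slofstra,coudron,mipre}. Such results do not constrain the shape of any single set. For a recent result on that shape, namely that quantum behaviors are not semialgebraic, see~\cite{gaojiliu}.

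The closest work is~\cite{fms}, which fixes the size. It simulates a counter machine in a finitely presented group and encodes the input by roots of unity. The reduction produces correlations in $C_\qa$ if the machine does not accept, and correlations outside $C_\qc$ if it does. Since $C_\qc$ is co-recursively enumerable, a reduction of this kind cannot prove more than $\Pi^0_1$-hardness. Our hard instances all lie in $C_\qc$.

Mousavi, Nezhadi and Yuen~\cite{mny} proved that deciding whether a nonlocal game has quantum value exactly~$1$ is $\Pi^0_2$-complete; see also~\cite{douglas} on the complexity of perfect play. Their games grow with the instance, and the instance does not specify a table. Like them, we use the theorem $\mathsf{MIP}^*=\mathsf{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen~\cite{mipre}. We use it only as a black box.

Several of our tools are adapted from earlier work. The specifications are the binary constraint systems of~\cite{cleve,paddock}. Anticommutation is expressed by the Mermin--Peres square~\cite{mermin,peres}, and the elimination of conjugacy relations is in the spirit of~\cite{slofstra}. Theorem~\ref{thm:finite} is an analogue of Higman's embedding theorem~\cite{higman}; quantitative forms of that theorem are applied to traces in~\cite{mehta}. We embed into a corner instead of a subgroup, which makes it easy to preserve approximability by matrices. Finally, splitting a secret so that no two questions reveal it is a device from zero-knowledge proofs~\cite{dwork,mastel}. We split a single bit and hide everything else by convexity.

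\section{Specifications of Projections}\label{sec:specs}

\begin{definition}
A \emph{table of size $(n_A,n_B,m_A,m_B)$} is a real array $P(a,b\mid i,j)$ with $n_A$ values for $i$, $n_B$ for $j$, $m_A$ for $a$ and $m_B$ for $b$. It belongs to $C_\qc$ if
\[
  P(a,b\mid i,j)=\langle\psi,A^i_aB^j_b\,\psi\rangle
\]
for a unit vector $\psi$ and projective measurements $(A^i_a)_a$, $(B^j_b)_b$ such that every $A^i_a$ commutes with every $B^j_b$. The set $C_\qa$ is the closure of the tables obtained when the two families act on the two factors of a finite-dimensional tensor product. A table with $n_A=n_B$ and $m_A=m_B$ is \emph{synchronous} if $P(a,b\mid i,i)=0$ for $a\ne b$.
\end{definition}

Throughout, $t$ ranges over $\{\qa,\qc\}$. Each $C_t$ is compact and convex.

A \emph{$\qc$-algebra} is a nonzero von Neumann algebra $\alg$ with separable predual and a faithful normal tracial state $\tau$. It is a \emph{$\qa$-algebra} if it has a trace-preserving embedding into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor $\hyp$. We use the following standard facts. Both classes contain $\hyp$ and all finite-dimensional tracial algebras. They are closed under countable tensor products, under finite weighted direct sums, and under nonzero corners $e\alg e$ with the normalized trace. In a $\mathrm{II}_1$ factor, projections of equal trace are equivalent.

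A symmetric $N\times N$ matrix $\Gamma$ determines a synchronous table $P_\Gamma$ of size $(N,N,2,2)$ by
\begin{align*}
P_\Gamma(1,1\mid i,j)&=\Gamma_{ij}, & P_\Gamma(1,0\mid i,j)&=\Gamma_{ii}-\Gamma_{ij},\\
P_\Gamma(0,1\mid i,j)&=\Gamma_{jj}-\Gamma_{ij}, & P_\Gamma(0,0\mid i,j)&=1-\Gamma_{ii}-\Gamma_{jj}+\Gamma_{ij}.
\end{align*}
The next result is due to~\cite[Section~5]{psstw} for $\qc$ and to~\cite[Section~3]{kps} for $\qa$.

\begin{theorem}\label{thm:trace}
We have $P_\Gamma\in C_t$ if and only if there are projections $e_1,\ldots,e_N$ in a $t$-algebra with $\Gamma_{ij}=\tau(e_ie_j)$ for all $i,j$.
\end{theorem}

We call such a $\Gamma$ a \emph{$t$-moment matrix}. Note that $\tau(e_ie_j)=0$ implies $e_ie_j=0$, because $\tau$ is faithful.

\begin{definition}
A \emph{clause} $c$ consists of finitely many variables and a set $A_c$ of \emph{allowed} $\{0,1\}$-assignments to them. A \emph{specification} is a countable set of clauses. A \emph{model} in $\alg$ interprets each variable as a projection in $\alg$ such that, for every clause $c$, the variables of $c$ commute and
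\[
  \sum_{a\in A_c}P_{c,a}=1,\qquad\text{where}\quad
  P_{c,a}=\prod_{a(p)=1}p\prod_{a(p)=0}(1-p).
\]
A specification is \emph{r.e.} if its set of clauses is recursively enumerable.
\end{definition}

We write clauses as Boolean formulas. A clause that allows all assignments says only that its variables commute. We write `$p=q$ on $g$' for the two clauses $w=p\wedge g$ and $w=q\wedge g$ with $w$ fresh. This says that $p$ and $q$ commute with $g$ and that $pg=qg$. It does not make $p$ and $q$ commute.

Two pairs $(c,a)$ and $(c',a')$ \emph{conflict} if $a$ and $a'$ differ on a common variable.

\begin{lemma}\label{lem:atoms}
A family of projections $(P_{c,a})_{c,\,a\in A_c}$ comes from a model if and only if $\sum_aP_{c,a}=1$ for each $c$ and conflicting pairs give orthogonal projections.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, put $p^c=\sum_{a(p)=1}P_{c,a}$ for a variable $p$ of $c$. If $p$ also occurs in $c'$, then $p^c$ is orthogonal to $1-p^{c'}$ and $p^{c'}$ is orthogonal to $1-p^c$. Hence $p^c$ does not depend on $c$.
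\end{proof}

Let $\Delta=\{x\in\Real^d\mid x_i\ge0,\ \sum_ix_i=1\}$.

\begin{definition}\label{def:defines}
Let $E$ be a specification with distinguished variables $o_1,\ldots,o_d$, its \emph{outputs}, and with an \emph{output clause} saying that at most one of them is~$1$. Let $K_\qa\subseteq K_\qc\subseteq\Delta$, and let $\lambda>0$ be rational. Then $E$ \emph{defines $(K_\qa,K_\qc)$ with weight $\lambda$} if the following hold for both values of $t$.
\begin{description}
\item[Soundness.] If a model in a $t$-algebra has $\tau(o_i)=\mu x_i$ for all $i$, where $\mu>0$ and $x\in\Delta$, then $x\in K_t$.
\item[Completeness.] For each $x\in K_t$, some model in a $t$-algebra has $\tau(o_i)=\lambda x_i$ for all $i$.
\end{description}
\end{definition}

The next two lemmas enlarge the language. For a projection $p$, let $\hat p=2p-1$ be the associated reflection. We write $p\anti q$ for the relation $\hat p\hat q=-\hat q\hat p$, or equivalently $\hat qp\hat q=1-p$.

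\begin{lemma}\label{lem:anti}
The relation $p\anti q$ can be replaced by six clauses with seven fresh variables. Every model of these clauses satisfies $p\anti q$, and every solution of $p\anti q$ in $\alg$ extends to a model of the clauses in $\alg\otimes M_2$.
\end{lemma}

\begin{proof}
Arrange nine reflections in a square, with $\hat p$ and $\hat q$ in the places shown:
\[
\begin{array}{ccc}
A&\hat p&A\hat p\\
\hat q&B&\hat qB\\
A\hat q&\hat pB&F
\end{array}
\]
The clauses say that the entries of each row and each column commute and have product $1$, except that the last column has product $-1$. They force the four products displayed. The last row gives $F=A\hat q\hat pB$ and the last column gives $F=-A\hat p\hat qB$, so $p\anti q$. Conversely, if $p\anti q$, take for $A$ and $B$ the two real Pauli matrices in $M_2$, and put $F=A\hat q\hat pB$.
\end{proof}

Using a new factor $M_2$ for each relation, we may therefore use $\anti$ in finite and in r.e.\ specifications without changing the pairs they can define.

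\begin{lemma}\label{lem:unitary}
Extend finite specifications by two variables $W_1,W_2$ that range over commuting unitaries, and by relations $W_jp=qW_j$ with projection variables $p,q$. Any pair defined by an extended specification is defined by an ordinary finite specification.
\end{lemma}

\begin{proof}
For $j=1,2$ add variables $s_j,y_j,z_j$ with $s_j\anti z_j$ and $y_j\anti z_j$. Require that $s_1,y_1,z_1$ commute with $s_2,y_2,z_2$, and that $s_j,z_j$ commute with all old projection variables. Replace each relation $W_jp=qW_j$ by a fresh variable $m$ that commutes with $y_j$ and satisfies $m=pz_j+q(1-z_j)$. The last equation consists of one clause on $m,p,z_j$ and one on $m,q,z_j$.

Given an old model in $\alg$, pass to $\alg\otimes M_2\otimes M_2$. With $\epsilon_{ab}$ the matrix units of the $j$-th copy of $M_2$, put
\[
 z_j=\epsilon_{11},\qquad \hat s_j=\epsilon_{01}+\epsilon_{10},\qquad
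 \hat y_j=W_j\epsilon_{01}+W_j^*\epsilon_{10}.
\]
This is a new model with the same output traces.

Given a new model, put $e=z_1z_2$ and $W_j=\hat s_j\hat y_j$. These unitaries commute with each other and with $z_1,z_2$. We have
\[
  \hat y_jpz_j=\hat y_jmz_j=m(1-z_j)\hat y_j=q\hat y_jz_j ,
\]
so $W_jpe=qW_je$. Thus cutting down by $e$ gives an old model in $e\alg e$. Conjugation by $\hat s_1$ and $\hat s_2$ shows that $\tau(o_ie)=\tau(o_i)/4$ and $\tau(e)=\frac14$. Hence the output traces are preserved.
\end{proof}

Conversely, one kind of relation is enough. A \emph{triple} is an equation $p+q+w=1$ between projection variables, which need not be distinct.

\begin{lemma}\label{lem:triples}
Every r.e.\ specification can be translated into an r.e.\ set of triples on more variables. In any algebra, the models of the specification are exactly the restrictions of the solutions of the triples.
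\end{lemma}

\begin{proof}
The triple $\underline0+\underline0+\underline1=1$ forces the variables $\underline0$ and $\underline1$ to be $0$ and $1$. The triple $p+\bar p+\underline0=1$ provides complements, and $p+q+\bar w=1$ says $p+q=w$. If a sum of projections is a projection, the summands are orthogonal, and so all partial sums are projections. We can thus express every equation $p_1+\cdots+p_n=w$. Now replace a clause $c$ by variables $P_{c,a}$ for $a\in A_c$, the equation $\sum_aP_{c,a}=\underline1$, and the equation $\sum_{a(p)=1}P_{c,a}=p$ for each variable $p$ of $c$.
\end{proof}

\section{Counter Machines as Specifications}\label{sec:machines}

\begin{theorem}\label{thm:finite}
Every pair defined by an r.e.\ specification is defined by a finite specification.
\end{theorem}

The plan is to work with arrays of projections, indexed by a time $n$ and a position $j$. Two operators $\hh$ and $\vv$ act as the tail functions of streams, in the horizontal and the vertical direction. Column $j$ holds the unknown $u_j$. Row $n$ holds the $n$-th configuration of a machine that enumerates the triples. When the machine finds a triple, the row copies the three unknowns from their columns and tests them. To keep the trace finite, each cell is half as large as its predecessor in either direction.

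\paragraph{Tail operators.}
Take commuting unitary variables $W_h,W_v$ and projection variables $b_h,f_h,b_v,f_v$. Require $b_h\anti f_h$ and $b_v\anti f_v$, and require that $W_h,b_h,f_h$ commute with $W_v,b_v,f_v$. In any model put
\[
  H_0=b_hW_h,\qquad H_1=b_h\hat f_hW_h,\qquad
  \hh(T)=H_0^*TH_0+H_1^*TH_1 .
\]
Define $V_0,V_1$ and $\vv$ in the same way from $W_v,b_v,f_v$. Then
\[
  H_aH_{a'}^*=\delta_{aa'}b_h,\qquad H_0^*H_0+H_1^*H_1=1,
\]
and likewise for the $V_a$. Each $H_a$ commutes with each $V_{a'}$. Hence $\hh\vv=\vv\hh$, and also $\hh(b_v)=b_v$ and $\vv(b_h)=b_h$.

The maps $\hh$ and $\vv$ are not multiplicative in general. We use the following substitute.

\begin{lemma}\label{lem:tail}
Let $T$ be self-adjoint and commute with $b_h$. Then $TH_a=H_a\hh(T)$, and for all $T'$,
\[
  \hh(TT')=\hh(T)\hh(T'),\qquad \hh(T'T)=\hh(T')\hh(T).
\]
In particular, if $T$ commutes with $T'$, then $\hh(T)$ commutes with $\hh(T')$. The same holds for $\vv$, $b_v$ and $V_a$.
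\end{lemma}

\begin{proof}
We have $H_a\hh(T)=b_hTH_a=Tb_hH_a=TH_a$. This identity and its adjoint give the two product formulas.
\end{proof}

For variables $p,p'$, the \emph{equation} $\hh(p)=p'$ abbreviates the following relations, with $\tilde p$ fresh:
\[
  \tilde p=p\ \text{ on } b_h,\qquad \tilde p\text{ commutes with }f_h,\qquad W_hp'=\tilde pW_h .
\]
The first two say that $p$ commutes with $b_h$ and that $\tilde p=pb_h+\hat f_hpb_h\hat f_h$. So the relations can be satisfied exactly when $p$ commutes with $b_h$ and $\hh(p)=p'$ holds. Equations for $\vv$ are defined likewise. A term such as $\hh(p)$ or $\hh\vv(p)$ in a clause stands for a fresh variable introduced by such equations.

\paragraph{The specification.}
By Lemma~\ref{lem:triples}, we may start from an r.e.\ set of triples on variables $u_0,u_1,\ldots$, with outputs $u_1,\ldots,u_d$. Let its weight be $\lambda$.

Choose a deterministic counter machine that enumerates the triples~\cite{minsky}. It has a finite set $Q$ of states, some of which are \emph{checking}, and $\ell\ge3$ counters. Its transition function
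\[
  \delta:Q\times\{0,1\}^\ell\to Q\times\{-1,0,1\}^\ell
\]
reads the state and which counters are zero. It returns the next state and the changes to the counters. The machine starts in $q_0$ with all counters zero, runs forever, and never decrements a zero counter. Write $q(n)$ and $k_i(n)$ for the state and the counters at time $n$. We arrange that the triples are exactly the equations
\[
  u_{k_1(n)}+u_{k_2(n)}+u_{k_3(n)}=1\qquad\text{with $q(n)$ checking.}
\]

The finite specification $E$ has variables $r$ (the origin), $D$ (the diagonal), $s_q$ for $q\in Q$ (the state), $m_i,z_i$ for $1\le i\le\ell$ (marker and zero test of counter $i$), and $g_0,\ldots,g_3$. They satisfy the equations
\[
  \hh\vv(D)=D,\qquad \hh(s_q)=s_q,\qquad \hh(z_i)=z_i ,
\]
and a single clause consisting of the following conditions.
\begin{itemize}
\item[(a)] $r=\neg b_h\wedge\neg b_v$ and $r=D\wedge\neg b_v$.
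\item[(b)] If $b_v=0$, then $s_{q_0}=1$ and $m_i=\neg b_h$ for all $i$.
\item[(c)] Exactly one $s_q$ is $1$. If $b_h=0$, then $z_i=m_i$ for all $i$.
\item[(d)] Let $s_q=1$ and $\delta(q,z_1,\ldots,z_\ell)=(q',\eta)$. Then $\vv(s_{q''})=1$ exactly for $q''=q'$, and for each $i$:
\begin{align*}
&\vv(m_i)=m_i &&\text{if }\eta_i=0,\\
&\vv(m_i)=\hh(m_i) &&\text{if }\eta_i=-1,\\
&\hh\vv(m_i)=m_i\ \text{ and }\ (b_h=0\Rightarrow\vv(m_i)=0) &&\text{if }\eta_i=1.
\end{align*}
\item[(e)] $g_0=\bigvee_{q\text{ checking}}s_q$, and $g_i=g_0\wedge m_i$ for $i=1,2,3$.
\end{itemize}
The unspecified stream is a variable $U$ that commutes with $D$. There are also three registers $R_1,R_2,R_3$. We impose
\[
  \vv(U)=U,\qquad \hh(R_i)=R_i,\qquad R_i=U\ \text{ on } g_i\qquad(i=1,2,3),
\]
and the clause that exactly one $R_i$ is $1$ if $g_0=1$. Finally, the outputs are $o_i=r\wedge\hh^i(U)$ for $1\le i\le d$, and we add the output clause.

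\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We show that $E$ defines the same pair as the triples, with weight $\lambda/4$. Lemmas~\ref{lem:anti} and~\ref{lem:unitary} then give an ordinary finite specification.

\emph{Completeness.} Let $(u_j)$ solve the triples in a $t$-algebra $\alg$. Choose orthogonal projections $e_0,e_1,\ldots$ in $\hyp$ with $\tau(e_j)=2^{-j-1}$. Put $b=1-e_0$ and choose $f$ with $b\anti f$. The projections $e_{j+1}+\hat fe_{j+1}\hat f$ sum to $1$ and have the same traces as the $e_j$. So there is a unitary $W\in\hyp$ with
\[
  We_jW^*=e_{j+1}+\hat fe_{j+1}\hat f\qquad\text{for all }j .
\]
We work in $\hyp\otimes\hyp\otimes\alg$, with $W_v,b_v,f_v$ given by $W,b,f$ in the first factor and $W_h,b_h,f_h$ given by $W,b,f$ in the second.

Identify an array $F(n,j)$ of projections in $\alg$ with $\sum_{n,j}e_n\otimes e_j\otimes F(n,j)$. Arrays commute with $b_h$ and $b_v$. By the choice of $W$, the array $\hh(F)$ is $F(n,j+1)$ and the array $\vv(F)$ is $F(n+1,j)$. Writing $[\cdot]$ for truth values, take
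\begin{gather*}
  r=[n=j=0],\qquad D=[n=j],\qquad s_q=[q(n)=q],\\
  m_i=[j=k_i(n)],\qquad z_i=[k_i(n)=0],\qquad U=u_j .
\end{gather*}
Define the $g_i$ by (e). Let $R_i=u_{k_i(n)}$ if $q(n)$ is checking, and $R_i=0$ otherwise. All relations hold cell by cell, and $\tau(o_i)=\tau(u_i)/4$.

\emph{Soundness.} Take a model of $E$ in a $t$-algebra $\alg$ with some nonzero output. Then $r\ne0$. Put
\[
  u_j=r\,\hh^j(U),
\]
so that $o_i=u_i$ for $1\le i\le d$. It suffices to show that the $u_j$ are projections in $r\alg r$ and solve the triples there.

\emph{Step 1: the $u_j$ are projections.} Both $U$ and $b_h$ commute with $b_v$, are fixed by $\vv$, and commute with $D$. By Lemma~\ref{lem:tail} and induction, both commute with $\vv^n(D)$ for all $n$.

Fix $j$. We claim that $\hh^i(U)$ commutes with $\vv^{j-i}(D)$ for $0\le i\le j$. The case $i=0$ was just shown. For the step from $i<j$, apply Lemma~\ref{lem:tail} with $T=\vv^{j-i}(D)$. This operator commutes with $b_h$, and $\hh(T)=\vv^{j-i-1}(D)$. Thus $\hh^j(U)$ commutes with $D$.

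Let $Y=1-b_v$. It commutes with $b_h$ and $U$ and is fixed by $\hh$. So $Y$ commutes with every $\hh^j(U)$, again by Lemma~\ref{lem:tail}. By (a) we have $r=DY$ and $Yb_h=Y-r$. It follows that $\hh^j(U)$ commutes with $r$, and that the self-adjoint operator $T_j=Y\hh^j(U)$ commutes with $b_h$. Lemma~\ref{lem:tail} now gives
\[
  T_{j+1}=\hh(T_j),\qquad T_{j+1}^2=\hh(T_j^2).
\]
Since $T_0$ is a projection, so is every $T_j$. Hence $u_j=rT_j$ is a projection below~$r$.

\emph{Step 2: the machine is simulated correctly.} Let $L$ range over the products of $n$ factors from $\{V_0,V_1\}$ followed by $j$ factors from $\{H_0,H_1\}$. Then
\begin{equation}\label{eq:kraus}
  \vv^n\hh^j(T)=\sum_LL^*TL .
\end{equation}
Say that a variable $p$ \emph{has value $\beta\in\{0,1\}$ at $(n,j)$} if $pLr=\beta Lr$ for all these $L$. Values obey two rules.
\begin{enumerate}
\item If $\hh(p)=p'$ is an equation of $E$, then $p$ has value $\beta$ at $(n,j+1)$ if and only if $p'$ has value $\beta$ at $(n,j)$. Indeed, $(p-\beta)H_aLr=H_a(p'-\beta)Lr$ by Lemma~\ref{lem:tail}, and $\sum_aH_a^*H_a=1$. The same holds for $\vv$ and $(n+1,j)$.
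\item Suppose some variables of a clause have values at $(n,j)$, and all allowed assignments with these values give $\beta$ to $p$. Then $p$ has value $\beta$ at $(n,j)$. This is immediate from the joint spectral decomposition of the clause.
\end{enumerate}
Since $b_hH_a=H_a$ and $b_hr=0$, and $b_h$ commutes with the $V_a$, the variable $b_h$ has value $[j>0]$ at $(n,j)$. Similarly, $b_v$ has value $[n>0]$.

We show by induction on $n$ that, for all $j$, the variable $s_q$ has value $[q(n)=q]$ and $m_i$ has value $[j=k_i(n)]$ at $(n,j)$. For $n=0$ use (b) and (c). Assume the claim for $n$. By (c), $z_i$ has value $[k_i(n)=0]$ at $(n,0)$, and hence at every $(n,j)$. So (d) applies with the transition that the machine takes at time $n$. It gives the values of the $s_q$ in row $n+1$. For $\eta_i=0$ and $\eta_i=-1$, it gives $m_i$ at $(n+1,j)$ the value of $m_i$ at $(n,j)$ and at $(n,j+1)$, respectively. For $\eta_i=1$, it gives $m_i$ the value $0$ at $(n+1,0)$, and at $(n+1,j+1)$ the value of $m_i$ at $(n,j)$. This proves the claim for $n+1$.

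\emph{Step 3: the triples hold.} Let $q(n)$ be checking, let $i\in\{1,2,3\}$, and put $j=k_i(n)$. By (e), $g_i$ has value $1$ at $(n,j)$. As $(R_i-U)g_i=0$, formula~\eqref{eq:kraus} gives $\vv^n\hh^j(R_i-U)\,r=0$. Since $\hh$ fixes $R_i$ and $\vv$ fixes $U$, this says
\[
  \vv^n(R_i)\,r=u_{k_i(n)} .
\]
Likewise $g_0$ has value $1$ at $(n,0)$, and $(R_1+R_2+R_3-1)g_0=0$. Therefore $\vv^n(R_1+R_2+R_3)\,r=r$, that is, $u_{k_1(n)}+u_{k_2(n)}+u_{k_3(n)}=r$.
\end{proof}

\section{Levels of Undecidability}\label{sec:levels}

We use the arithmetical hierarchy and many-one reductions as in~\cite{rogers}. Let $\emptyset'$ denote the halting problem. A set of numbers is $\Sigma^0_2$ if and only if it is r.e.\ in $\emptyset'$.

\begin{definition}
A subset of $\Real^k$ is \emph{effectively closed} if its complement is the union of an r.e.\ family of open rational balls. It is \emph{$\emptyset'$-closed} if the family can be chosen r.e.\ in $\emptyset'$.
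\end{definition}

Whether finitely many rational balls cover a given rational polytope is decidable. By compactness, disjointness of an effectively closed set from a rational polytope is therefore semidecidable. For a $\emptyset'$-closed set it is semidecidable relative to $\emptyset'$.

\begin{lemma}\label{lem:upper}
The set $C_\qc$ is effectively closed, uniformly in the size, and $C_\qa$ is $\emptyset'$-closed. For tables with real algebraic entries, membership is in $\Pi^0_1$ for $C_\qc$ and in $\Pi^0_2$ for $C_\qa$.
\end{lemma}

\begin{proof}
By~\cite{npa}, $C_\qc$ is the intersection of a computable sequence of compact semialgebraic sets. This gives both claims for $C_\qc$. The set $C_\qa$ is the closure of an r.e.\ set of rational tables, namely those given by finite-dimensional states and projections with Gaussian rational entries. A table is in $C_\qa$ if and only if for every $n$ some listed table is within $1/n$ of it. An open ball misses $C_\qa$ if and only if it contains no listed table, which $\emptyset'$ can decide.
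\end{proof}

We need $\mathsf{MIP}^*=\mathsf{RE}$ in the following form.

\begin{theorem}[\cite{mipre}]\label{thm:mipre}
From a Turing machine $\tm$ one can compute a finite specification $G_\tm$ with these properties. If $\tm$ halts, then $G_\tm$ has a model in a matrix algebra. If $\tm$ does not halt, then $G_\tm$ has no model in a $\qa$-algebra.
\end{theorem}

This is the usual synchronous reading of~\cite[Section~12]{mipre}, compare~\cite{mny,paddock}. The game constructed there has a perfect finite-dimensional strategy that is projective and consistent if $\tm$ halts, and has quantum value at most $\frac12$ otherwise. The specification has a variable for each question and answer. Its clauses demand exactly one answer per question, and exclude each losing pair of answers to questions that can be asked together.

The next lemma uses the self-reference by which \cite{mipre} separates $C_\qa$ from~$C_\qc$.

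\begin{lemma}\label{lem:switch}
From $\tm$ one can compute a finite specification $G'_\tm$ that always has a model in a $\qc$-algebra, and that has a model in a $\qa$-algebra if and only if $\tm$ halts.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:atoms} and Theorem~\ref{thm:trace}, a finite specification has a model in a $\qc$-algebra if and only if $C_\qc$ meets a rational polytope that can be computed from it. By Lemma~\ref{lem:upper}, having no such model is semidecidable.

Use the recursion theorem to compute a machine $\tm'$ that runs two processes in parallel and halts when either does. The first is $\tm$. The second halts if and only if $G_{\tm'}$ has no model. If the second halted, then $\tm'$ would halt and $G_{\tm'}$ would have a model, a contradiction. So $G_{\tm'}$ has a model, and $\tm'$ halts if and only if $\tm$ does. Put $G'_\tm=G_{\tm'}$.
\end{proof}

\section{Membership for a Fixed Size}\label{sec:membership}

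We first describe convex sets by r.e.\ specifications, and then translate finite specifications into tables. Theorem~\ref{thm:finite} connects the two steps.

\subsection{Convex Sets as Specifications}

\begin{theorem}\label{thm:convex}
Let $K_\qa\subseteq K_\qc\subseteq\Delta$ be compact and convex, with $K_\qc$ effectively closed and $K_\qa$ $\emptyset'$-closed. Then an r.e.\ specification defines $(K_\qa,K_\qc)$ with weight~$1$.
\end{theorem}

We impose one linear inequality at a time. The inequalities for $K_\qc$ can be enumerated, and are imposed outright. Those for $K_\qa$ come with a switch. A model may turn such an inequality off if it supplies a model of a specification from Lemma~\ref{lem:switch}.

\begin{proof}
Let $\gamma$ range over the vectors in $[0,1]^d$ with dyadic rational entries, and put
\[
  S_t=\{\gamma\mid \gamma\cdot x<\tfrac12\text{ for all }x\in K_t\}.
\]
Then $S_\qc$ is r.e.\ and $S_\qa$ is $\Sigma^0_2$. Moreover,
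\begin{equation}\label{eq:halfspaces}
  K_t=\{x\in\Delta\mid\gamma\cdot x\le\tfrac12\text{ for all }\gamma\in S_t\}.
\end{equation}
Indeed, for $x\in\Delta\setminus K_t$ there is a linear functional that is positive at $x$ and negative on $K_t$. Scale it down, perturb it to be dyadic, and add $\frac12$ to each coefficient. Choose a computable family of machines $\tm_{\gamma,j}$ such that $\gamma\in S_\qa$ if and only if $\tm_{\gamma,j}$ does not halt for some $j\in\Nat$.

The specification requires that exactly one output be $1$. Apart from that it consists of blocks, which share only the outputs.

For $\gamma=2^{-m}(n_1,\ldots,n_d)$, a \emph{$\gamma$-block} has variables $a_1,\ldots,a_m$ and $a'_1,\ldots,a'_m$, all commuting with the outputs. We require $a_l\anti a'_l$, and that variables with different indices commute. Reading $a_1\cdots a_m$ as a binary number $a$, we add a variable $p$ and the clause
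\[
  p=\bigvee_i\,(o_i\wedge a<n_i).
\]
Conjugation by $\hat a'_l$ flips $a_l$, and fixes the outputs and the other digits. Hence the $2^m$ values of $a$ split each $o_i$ into parts of equal trace. With $x_i=\tau(o_i)$ we get $\tau(p)=\gamma\cdot x$. The block also has variables $z\anti z'$, so that $\tau(z)=\frac12$.

For each $\gamma\in S_\qc$, include a $\gamma$-block with the clause $p\Rightarrow z$. For each pair $(\gamma,j)$, include a $\gamma$-block with a further variable $s$, the \emph{switch}, and the clause $p\Rightarrow z\vee s$. To this block add a copy of $G'_{\tm_{\gamma,j}}$ in which each clause $c$ is replaced by $s\Rightarrow c$. The resulting specification is r.e.

\emph{Soundness.} In any model, the blocks without a switch give $\gamma\cdot x\le\frac12$ for $\gamma\in S_\qc$. So $x\in K_\qc$ by~\eqref{eq:halfspaces}. Suppose that the model lies in a $\qa$-algebra $\alg$, and let $\gamma\in S_\qa$. Choose $j$ such that $\tm_{\gamma,j}$ does not halt. If the switch $s$ of block $(\gamma,j)$ were nonzero, we would get a model of $G'_{\tm_{\gamma,j}}$ in the $\qa$-algebra $s\alg s$. Hence $s=0$, and so $p\le z$ and $\gamma\cdot x\le\frac12$. Thus $x\in K_\qa$.

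\emph{Completeness.} Let $x\in K_t$. Choose outputs of traces $x_i$ in one copy of $\hyp$. Each block receives its own tensor factor $\hyp$, in which we choose the $a_l,a'_l$. Its variable $p$ then lies in a $\mathrm{II}_1$ factor $\hyp\otimes\hyp$.

If $\gamma\cdot x\le\frac12$, choose $z\ge p$ of trace $\frac12$ in this factor, and choose $z'\anti z$. If the block has a switch, set it and all variables of its copy of $G'_{\tm_{\gamma,j}}$ to $0$.

If $\gamma\cdot x>\frac12$, then $\gamma\notin S_\qc$, so the block has a switch. Put $s=1$ and choose $z\anti z'$ in a new factor $M_2$. In another new factor, place a model of $G'_{\tm_{\gamma,j}}$ in a $t$-algebra. For $t=\qc$ it exists by Lemma~\ref{lem:switch}. For $t=\qa$ it exists because $\gamma\notin S_\qa$, so that $\tm_{\gamma,j}$ halts.

The tensor product of all these factors is a $t$-algebra containing the required model.
\end{proof}

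\subsection{Specifications as Correlations}

We begin by moving the outputs to a part of the space where the other variables are known.

\begin{lemma}\label{lem:isolate}
Every pair defined by a finite specification is defined by a finite specification with the following property. There are rational constants $\kappa(i,c,a)$ such that the models required for completeness can be chosen with
\begin{equation}\label{eq:kappa}
  \tau(o_iP_{c,a})=\kappa(i,c,a)\,\tau(o_i)\qquad\text{for all }i,c\text{ and }a\in A_c .
\end{equation}
\end{lemma}

\begin{proof}
Call the old outputs $w_1,\ldots,w_d$. Add variables $\zeta\anti\xi$, using the square of Lemma~\ref{lem:anti}. Add $\zeta$ to each old clause. If $\zeta=1$ the old condition must hold, and if $\zeta=0$ the old variables of the clause must be $0$. Add variables $w'_i$ that commute with $\xi$, and new outputs $o_i$, with the clauses
\[
  w_i=w'_i\wedge\zeta,\qquad o_i=w'_i\wedge\neg\zeta
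\]
and the output clause.

In a new model, the old variables form an old model in $\zeta\alg\zeta$. Conjugation by $\hat\xi$ gives $\tau(o_i)=\tau(w_i)$. This proves soundness.

Given an old model in $\alg$, fix a solution of the square by rational matrices in $M_4$. In $\alg\otimes M_4$, replace each old variable $p$ by $p\otimes\zeta$, and put $w'_i=w_i\otimes1$ and $o_i=w_i\otimes(1-\zeta)$. This gives completeness with half the weight. Every variable outside the square multiplies $o_i$ by $0$ or by $1$, independently of the old model. The variables of the square are fixed rational matrices. Hence $o_iP_{c,a}=w_i\otimes B$ for a rational matrix $B$ that depends only on $i,c,a$. This yields~\eqref{eq:kappa}.
\end{proof}

\begin{theorem}\label{thm:hide}
Let a finite specification define $(K_\qa,K_\qc)$. Then there is an injective rational affine map $x\mapsto\Gamma(x)$ from the hyperplane $\sum_ix_i=1$ to symmetric matrices such that, for both $t$, the matrix $\Gamma(x)$ is a $t$-moment matrix if and only if $x\in K_t$.
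\end{theorem}

The idea is to mix a small amount of a true model with a classical decoy. The decoy may refuse to answer, and this gives it enough freedom to cancel all unknown moments. The two parts are distinguished by the product of five signs. Ordinary questions reveal only two signs each, so no pair of them sees the product. All five signs are revealed only on refusals and on outputs, where the moments of the true model are known.

\begin{proof}
Take the specification from Lemma~\ref{lem:isolate}, and let $\lambda$ be its weight.

\emph{Partial models.} Give each clause an extra answer $\bot$, and let $I$ be the set of pairs $(c,a)$ with $a\in A_c\cup\{\bot\}$. A \emph{refusal} $(c,\bot)$ conflicts only with the other answers to $c$. A \emph{partial model} is a family of projections $(P_\alpha)_{\alpha\in I}$ in which the answers to each clause sum to $1$ and conflicting answers are orthogonal. Its \emph{moments} are $T(\alpha,\beta)=\tau(P_\alpha P_\beta)$. There are finitely many partial models $\omega$ in the algebra $\mathbb C$. Let $T_\omega$ be their moments.

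The moments $T$ of any partial model lie in the affine hull of the $T_\omega$. To see this, substitute $P_{c,\bot}=1-\sum_{a\ne\bot}P_{c,a}$. This expresses $T$ as a fixed affine function of the following coordinates, as in~\cite{collins}: the numbers $T(\alpha,\alpha)$, and the numbers $T(\alpha,\beta)$ for unordered nonconflicting pairs $\alpha\ne\beta$, where $\alpha$ and $\beta$ are not refusals. The scalar partial models that answer no clause, one clause and two clauses give the coordinate vectors
\[
  0,\qquad \mathbf e_\alpha,\qquad \mathbf e_\alpha+\mathbf e_\beta+\mathbf e_{\{\alpha,\beta\}} .
\]
These affinely span the coordinate space.

Let $\bar T$ be the average of all $T_\omega$. It is rational and lies in the relative interior of their convex hull. As moments lie in $[0,1]$, there is a rational $\varepsilon\in(0,1)$ such that the moments $T$ of every partial model satisfy
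\begin{equation}\label{eq:decoy}
  \frac{\bar T-\varepsilon T}{1-\varepsilon}\in\operatorname{conv}\{T_\omega\mid\omega\}.
\end{equation}

\emph{The matrices.} Let $\alpha_i\in I$ be the answer to the output clause with $o_i=1$. Call the $\alpha_i$ and the refusals \emph{exposed}. Our matrices are indexed by pairs $(\alpha,\varphi)$, where $\alpha\in I$ and $\varphi$ is a partial map from $\{1,\ldots,5\}$ to $\{\pm1\}$. The domain of $\varphi$ has two elements, except that for exposed $\alpha$ we also allow total maps.

Let $w_\pm(\varphi,\varphi')$ be the fraction of the sixteen vectors in $\{\pm1\}^5$ with product $\pm1$ that extend both $\varphi$ and $\varphi'$. For a matrix $T$ on $I\times I$ put
\[
  L_\pm(T)\big((\alpha,\varphi),(\beta,\varphi')\big)=T(\alpha,\beta)\,w_\pm(\varphi,\varphi').
\]
If $T$ comes from a partial model in a $t$-algebra, then $L_\pm(T)$ is a $t$-moment matrix: tensor $P_\alpha$ with the indicator function of the sign vectors extending $\varphi$. Any four signs are uniformly distributed, whichever product is prescribed. So $w_+(\varphi,\varphi')=w_-(\varphi,\varphi')$ unless $\varphi$ or $\varphi'$ is total. Hence $(L_+-L_-)(T)$ depends only on the exposed rows and columns of $T$.

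In~\eqref{eq:kappa} we may take $\kappa(i,\alpha_i)=1$, and $\kappa(i,\beta)=0$ if $\beta$ conflicts with $\alpha_i$. Put $\kappa(i,\beta)=0$ also for refusals $\beta$. Let $T_x$ be the symmetric matrix with
\[
  T_x(\alpha_i,\beta)=T_x(\beta,\alpha_i)=\lambda x_i\,\kappa(i,\beta)
\]
and all other entries zero. Define
\[
  \Gamma(x)=L_-(\bar T)+\varepsilon\,(L_+-L_-)(T_x).
\]
This map is rational and affine. Its diagonal entry at $(\alpha,\varphi)$ is
\begin{equation}\label{eq:diagonal}
\begin{cases}
  \bar T(\alpha,\alpha)/4&\text{if $\varphi$ is not total},\\
  \varepsilon T_x(\alpha,\alpha)/16&\text{if $\varphi$ is total with product $1$},\\
  \big(\bar T(\alpha,\alpha)-\varepsilon T_x(\alpha,\alpha)\big)/16&\text{if $\varphi$ is total with product $-1$}.
\end{cases}
\end{equation}
Taking $\alpha=\alpha_i$ in the second line shows that the map is injective.

For `$\Leftarrow$', let $x\in K_t$. Choose a model in a $t$-algebra with $\tau(o_i)=\lambda x_i$ that satisfies~\eqref{eq:kappa}. Regard it as a partial model whose refusals are zero. Its moments $T$ agree with $T_x$ on all exposed rows and columns. Therefore
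\[
  \Gamma(x)=\varepsilon L_+(T)+(1-\varepsilon)\,L_-\Big(\frac{\bar T-\varepsilon T}{1-\varepsilon}\Big).
\]
By~\eqref{eq:decoy}, this is a convex combination of $t$-moment matrices, and so is one itself.

For `$\Rightarrow$', let $\Gamma(x)$ be the moment matrix of projections $e_{\alpha,\varphi}$ in a $t$-algebra $\alg$. An entry of $\Gamma(x)$ vanishes if $\alpha$ and $\beta$ conflict, or if $\varphi$ and $\varphi'$ disagree somewhere. In these cases $e_{\alpha,\varphi}e_{\beta,\varphi'}=0$.

Fix a clause $c$ and a two-element set $B\subseteq\{1,\ldots,5\}$. The projections $e_{(c,a),\varphi}$, with $a$ arbitrary and $\varphi$ having domain $B$, are orthogonal. By~\eqref{eq:diagonal} their traces sum to $1$, so they sum to $1$. Form the marginals
\[
  P_{c,a}=\sum_\varphi e_{(c,a),\varphi},\qquad
  F_l^{\pm1}=\sum_{a}\ \sum_{\varphi(l)=\pm1}e_{(c,a),\varphi}\quad(l\in B).
\]
The argument of Lemma~\ref{lem:atoms} shows that $P_{c,a}$ does not depend on $B$, and that $F_l^{\pm1}$ depends neither on $c$ nor on $B\ni l$. Hence the $P_\alpha$ form a partial model, and the $F_l^{\pm1}$ commute with each other and with all $P_\alpha$. For total $\varphi$ put $F_\varphi=\prod_lF_l^{\varphi(l)}$.

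Let $\alpha$ be exposed and $\varphi$ total. Then $e_{\alpha,\varphi}$ is orthogonal to $1-P_\alpha$ and to each $F_l^{-\varphi(l)}$, so $e_{\alpha,\varphi}\le P_\alpha F_\varphi$. Summed over all total $\varphi$, both sides have trace $\bar T(\alpha,\alpha)$ by~\eqref{eq:diagonal}. Thus $e_{\alpha,\varphi}=P_\alpha F_\varphi$.

Let $F$ be the sum of the $F_\varphi$ over the total $\varphi$ with product $1$. From~\eqref{eq:diagonal} we obtain
\[
  \tau(P_{c,\bot}F)=0,\qquad \tau(P_{\alpha_i}F)=\varepsilon\lambda x_i .
\]
In particular $x\in\Delta$ and $F\ne0$. By Lemma~\ref{lem:atoms}, the projections $P_\alpha F$ give a model of the specification in the $t$-algebra $F\alg F$. Its output traces are a positive multiple of $x$. So $x\in K_t$ by soundness.
\end{proof}

\subsection{Affine Sections}

\begin{theorem}\label{thm:sections}
For sets $K_\qa\subseteq K_\qc\subseteq\Real^k$, the following are equivalent.
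\begin{enumerate}
\item There is an injective rational affine map $x\mapsto P_x$ from $\Real^k$ to tables of some fixed size such that $K_t=\{x\mid P_x\in C_t\}$ for both $t$.
\item Both sets are compact and convex, $K_\qc$ is effectively closed, and $K_\qa$ is $\emptyset'$-closed.
\end{enumerate}
In (i), the tables can be taken synchronous and of size $(N,N,2,2)$.
\end{theorem}

\begin{proof}
The properties in (ii) hold for $C_\qc$ and $C_\qa$ by Lemma~\ref{lem:upper}. They pass to preimages under injective rational affine maps. So (i) implies (ii).

Assume (ii), and let $d=k+1$. Identify $\Real^k$ with the hyperplane $\sum_ix_i=1$ in $\Real^d$ by a rational affine bijection that sends $K_\qc$ into $\Delta$. The pair is defined by an r.e.\ specification (Theorem~\ref{thm:convex}), and hence by a finite one (Theorem~\ref{thm:finite}). Take $\Gamma$ from Theorem~\ref{thm:hide} and put $P_x=P_{\Gamma(x)}$. Theorem~\ref{thm:trace} gives (i).
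\end{proof}

\begin{remark}
There is thus a rational plane that meets $C_\qc$ in a disc and $C_\qa$ in its center only. There is also a rational line that leaves $C_\qa$ at a point of Turing degree $\mathbf 0''$. For the latter, take $K_\qc=[0,2]$ and $K_\qa=[0,\sum_{n\in A}4^{-n}]$ with $A$ a $\Pi^0_2$-complete set.
\end{remark}

\subsection{Membership in $C_\qa$ and in $C_\qc$}

We can now prove the conjecture of Fu, Miller and Slofstra.

\begin{theorem}\label{thm:qa}
There is an $N$ such that, for all fixed $n_A,n_B\ge N$ and $m_A,m_B\ge2$, the following problem is $\Pi^0_2$-complete:
\problem{A table $P$ of size $(n_A,n_B,m_A,m_B)$ with rational entries.}{Is $P\in C_\qa$?}
The same holds for real algebraic entries. For size $(N,N,2,2)$, hardness holds already for synchronous tables in $C_\qc$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For hardness, let $A\subseteq\Nat$ be $\Pi^0_2$-complete. Put $K_\qc=[0,1]^2$ and
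\begin{equation}\label{eq:polygon}
  K_\qa=\{x\in[0,1]^2\mid x_2-2^{1-n}x_1+4^{-n}\ge4^{-n-1}\text{ for all }n\notin A\}.
\end{equation}
This set is compact and convex. It is $\emptyset'$-closed because the complement of $A$ is r.e.\ in $\emptyset'$.

Let $y_m=(2^{-m},4^{-m})$. At $y_m$, the $n$-th inequality reads
\[
  (2^{-m}-2^{-n})^2\ge4^{-n-1},
\]
which holds if and only if $m\ne n$. So $y_m\in K_\qa$ if and only if $m\in A$. Take $N$ and $x\mapsto P_x$ from Theorem~\ref{thm:sections}. The tables $P_{y_m}$ are rational, synchronous and computable from $m$, and they all lie in $C_\qc$. Moreover, $P_{y_m}\in C_\qa$ if and only if $m\in A$.

For a larger size, let every new question have the constant answer $0$, and give every new answer probability $0$. This padding preserves membership in $C_t$. It also reflects membership, since deleting the new questions and merging the new answers into $0$ maps $C_t$ into $C_t$.
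\end{proof}

The same argument removes the roots of unity from the result of~\cite{fms} on $C_\qc$.

\begin{theorem}\label{thm:qc}
There is an $N$ such that, for all fixed $n_A,n_B\ge N$ and $m_A,m_B\ge2$, the following problem is $\Pi^0_1$-complete:
\problem{A table $P$ of size $(n_A,n_B,m_A,m_B)$ with rational entries.}{Is $P\in C_\qc$?}
\end{theorem}

\begin{proof}
Let $A$ be $\Pi^0_1$-complete. Then the set in~\eqref{eq:polygon} is effectively closed. Use it for both $K_\qa$ and $K_\qc$ in the proof of Theorem~\ref{thm:qa}.
\end{proof}

\section{Conclusions}

For a single, sufficiently large Bell experiment, membership of rational tables is $\Pi^0_2$-complete for $C_\qa$ and $\Pi^0_1$-complete for $C_\qc$. Fixing the experiment therefore does not lower the complexity of either problem. In particular, no effective proof system certifies all members of this one set $C_\qa$, or all nonmembers, even with an oracle for the halting problem in the first case.

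As with the stream specifications of~\cite{ehb}, the equations are the same for both problems, and the difference in complexity comes entirely from the class of models. We have not estimated the number of questions that the construction needs. The smallest experiment for which either membership problem is undecidable remains to be found.

\end{document}
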